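\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pow}[1]{[\![ {#1} ]\!]}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dt}{\operatorname{DT}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\del}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\s}{\mathbf s}

\title[Convergence of CV-deformations]{An elementary proof of convergence for the CV-deformation of Joyce functions}
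\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbieri and Stoppa proved that the CV-deformation of Joyce's generating function converges at large central charge when the Donaldson-Thomas invariants grow at most exponentially. We give a short proof based on the theorems of Cauchy and Liouville. It applies directly to central charges lying on walls, and it shows that the matrix elements decay exponentially.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Joyce functions and their deformation}
Joyce \cite{joy} assembled the Donaldson-Thomas invariants of a category into a generating function which depends holomorphically on the central charge $Z$. For a triangulated category the classes $\alpha$ and $-\alpha$ contribute equally, and each graded component of this function is an infinite sum whose meaning is unclear. Building on \cite{bt, fgs, gmn}, Barbieri and Stoppa \cite{bs} deformed it to an operator $\cQ_{\s}(Z)$, which is part of a CV-structure in the sense of Hertling \cite{hert}. The matrix elements of $\cQ_{\s}(Z)$ are formal power series in $\s = (s_1, \ldots, s_n)$, and one wants to evaluate them at $\s = (1, \ldots, 1)$. The main theorem of \cite{bs} says that this is possible for large $Z$. Our purpose is to give a simpler proof.

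\subsection{Abstract setting and convergence}
Let $\Gamma$ be a lattice with an integral skew form $\bra -, - \ket$ and a basis $\gamma_1, \ldots, \gamma_n$. We write $\| \sum a_i \gamma_i \| = \sum |a_i|$, and $\Gamma^+$ for the set of nonzero elements with all $a_i \geq 0$. Let $\Hom^+(\Gamma, \C)$ be the set of homomorphisms sending $\Gamma^+$ into the open upper half-plane $\mathbb H$. We fix a spectrum $\Omega(\alpha, Z)$ on $\Hom^+(\Gamma, \C)$ which is the double of a positive, continuous one. The operator $\cQ_{\s}(Z)$ acts on a space with basis $\{x_\alpha\}_{\alpha \in \Gamma}$ and bilinear form $g(x_\alpha, x_\beta) = g_0 \delta_{\alpha\beta}$. These notions are recalled in section \ref{formalSec}.

The \emph{support} and \emph{exponential growth} conditions at $Z$, with constants $c, \lambda_0, M > 0$, are
\begin{gather}
|Z(\alpha)| \geq c \|\alpha\| \quad \text{whenever } \Omega(\alpha, Z) \neq 0, \label{support}\\
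\sum_{\alpha} |\Omega(\alpha, Z)|\, e^{-\lambda_0 |Z(\alpha)|} \leq M. \label{growth}
\end{gather}
At a single $Z \in \Hom^+(\Gamma, \C)$ the first is automatic, with $c = \min_i \Im Z(\gamma_i)$.

\begin{theorem}\label{mainThm}\leavevmode
\begin{enumerate}
\item[(a)] Let $Z_0 \in \Hom^+(\Gamma, \C)$ satisfy \eqref{growth} for some $\lambda_0, M$. Given $\rho > 0$, there is $\bar\lambda$ such that every series $g(x_\alpha, \cQ_{\s}(\lambda Z_0)(x_\beta))$ with $\lambda > \bar\lambda$ converges absolutely for $\max_i |s_i| \leq \rho$.
\item[(b)] Let $U \subset \Hom^+(\Gamma, \C)$ be an open set on which \eqref{support} and \eqref{growth} hold with fixed constants. For all large $\lambda$ the functions $g(x_\alpha, \cQ_{(1, \ldots, 1)}(\lambda Z)(x_\beta))$ are well defined and real-analytic on $U$, and satisfy
\begin{equation}\label{decay}
|g(x_\alpha, \cQ_{(1, \ldots, 1)}(\lambda Z)(x_\beta))| \leq |g_0|\, \lambda\, \|\beta\|\, e^{-\|\alpha - \beta\|}.
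\end{equation}
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{bs}, with boundedness in $\alpha$ improved to \eqref{decay}. Decay in $\alpha$ is mentioned there as an expectation. In \cite{bs} the uniform support condition is phrased as $Z$ being bounded away from zero on $\Gamma^+$; we discuss this wording in Remark \ref{supportRmk}. We make no genericity assumption, and walls may be dense in $U$.

\subsection{Method and earlier work}
The proof in \cite{bs} expands a flat section over decorated trees. It estimates the tree integrals by Hilbert transforms, Sobolev embeddings and an induction on colliding rays, sums them using an auxiliary functional equation, and recovers $\cQ_{\s}$ by multivariate Lagrange inversion. We replace all of this by three observations.
\begin{enumerate}
\item[$\bullet$] The Cauchy integral along a ray is bounded for the supremum norm, provided the supremum includes analytic continuation through a fixed angle. Collisions of rays then play no role, and the integral equation defining $\cQ_{\s}$ can be estimated directly.
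\item[$\bullet$] The operator $\cQ_{\s}(Z)$ is the commutator of $Z$ with the first Taylor coefficient of the solution, so no series has to be inverted.
\item[$\bullet$] The rays and the invariants can be frozen at $Z_0$ while the exponential factors vary. This does not change $\cQ_{\s}$, and it makes the dependence on $(Z, \bar Z)$ holomorphic.
\end{enumerate}

The integral equation and its iteration are due to Gaiotto, Moore and Neitzke \cite[Appendix C]{gmn}, and the formal version to Filippini, Garcia-Fernandez and Stoppa \cite{fgs}. The closest analytic work after \cite{bs} is that of Garza \cite{garza}. In rank two he moves the jumps to two fixed rays and controls the iteration in a supremum norm by residues and saddle point estimates. Smoothness then comes from bounds on all derivatives. Keeping Stokes data fixed while $Z$ moves is also how Kontsevich and Soibelman describe nearby stability data in \cite[section 2.5]{ks2}.

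Rotating the contour of a Cauchy integral is a classical device, and so is the Liouville argument of Proposition \ref{formula} (compare \cite{bjl, bt}). The induction in Proposition \ref{bound} has the same shape as the one in \cite[section 6]{bs}, and as the criterion of \cite{kp} for cluster expansions. From these works we use only the definition of $\cQ_{\s}$.

\subsection{Plan of the paper}
Section \ref{formalSec} recalls that definition, and section \ref{estimatesSec} contains two estimates. The formula for $\cQ_{\s}$ is derived in section \ref{explicitSec}, and Theorem \ref{mainThm} is proved in section \ref{convSec}. References to \cite{bs} follow its first arXiv version.

\section{Formal families}\label{formalSec}

\subsection{Stability data}
The Poisson algebra $\g_\Gamma$ has basis $\{x_\alpha\}_{\alpha \in \Gamma}$, with
\[
x_\alpha x_\beta = (-1)^{\bra \alpha, \beta \ket} x_{\alpha + \beta}, \qquad [x_\alpha, x_\beta] = \bra \alpha, \beta \ket\, x_\alpha x_\beta .
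\]
A homomorphism $Z\colon \Gamma \to \C$ acts on it as the derivation $x_\alpha \mapsto Z(\alpha) x_\alpha$. We work in $\g_\Gamma\pow{\s}$, with the ideal $J = (s_1, \ldots, s_n)$. All operators are $\C\pow{\s}$-linear, and $\exp_*$ is the exponential for the commutative product. For $\alpha = \sum a_i \gamma_i$ put
\[
y_\alpha = s_1^{|a_1|} \cdots s_n^{|a_n|}\, x_\alpha \in J^{\|\alpha\|}.
\]
Statements about holomorphy, boundedness or asymptotics of an operator refer to the finitely many coefficients of the image of each $x_\beta$ modulo each power of $J$.

The spectrum $\Omega(\alpha, Z) \in \Q$ is even in $\alpha$ and vanishes outside $\pm\Gamma^+$. Set $\dt(\alpha, Z) = \sum_{k | \alpha} k^{-2}\, \Omega(\alpha/k, Z)$. The \emph{Stokes factor} of a ray $\ell \subset \C^*$ is the automorphism
\[
S_\ell(Z) = \exp\Big( \sum_{Z(\alpha) \in \ell} \dt(\alpha, Z)\, [y_\alpha, - ] \Big).
\]
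Modulo a power of $J$ only finitely many of these are nontrivial, and none of those belongs to a real ray.

Continuity of $\Omega$ \cite[section 2.3]{ks} means that the clockwise product of the elements $\exp(\sum_{Z(\alpha) \in \ell} \dt(\alpha, Z) x_\alpha)$ over a strictly convex sector is constant, as long as no contributing ray meets the boundary. Along a segment in $\Hom^+(\Gamma, \C)$ one such sector contains $Z(\Gamma^+)$ in its interior. Also $x_\alpha \mapsto y_\alpha$ preserves brackets on each of $\Gamma^+$ and $-\Gamma^+$. Hence
\begin{equation}\label{wcf}
S_\pm = \prod^{\to}_{\ell \subset \pm\mathbb H} S_\ell(Z) \quad \text{is independent of } Z \in \Hom^+(\Gamma, \C),
\end{equation}
where the factors are written from left to right in clockwise order.

\subsection{The operator $\cQ_{\s}$}
For $Z, W \in \Hom(\Gamma, \C)$ and $z \in \C^*$ let
\[
e_\alpha(z) = \exp(-Z(\alpha)/z - W(\alpha) z), \qquad E(z)(x_\alpha) = e_\alpha(z)\, x_\alpha .
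\]
Call $Z \in \Hom^+(\Gamma, \C)$ \emph{strongly generic} if it never maps linearly independent classes to the same ray. Such $Z$ are dense, since the others lie on countably many real quadrics.

Take $Z$ strongly generic and $W = \bar Z$. The CV-structure is built in \cite{fgs} and \cite[section 3.2]{bs} from the automorphism $\tilde X(z)$ of the commutative algebra $\g_\Gamma\pow{\s}$ obtained by iterating
\[
\tilde X(z)(x_\beta) = x_\beta \exp_* \sum_\alpha \frac{\bra \beta, \alpha \ket \dt(\alpha, Z)}{4\pi i} \int_{\R_{>0} Z(\alpha)} \frac{w + z}{w - z}\, e_\alpha(w)\, \tilde X(w)(y_\alpha)\, \frac{dw}{w}.
\]
Rays are oriented away from $0$. Since $\frac{w+z}{w-z} = 1 + \frac{2z}{w-z}$, the normalised solution $\Phi(z) = \tilde X(0)^{-1} \circ \tilde X(z)$ satisfies
\begin{equation}\label{PhiEq}
\Phi(z)(x_\beta) = x_\beta \exp_* \sum_\alpha \frac{\bra \beta, \alpha \ket \dt(\alpha, Z)}{2\pi i} \int_{\R_{>0} Z(\alpha)} \frac{z}{w - z}\, e_\alpha(w)\, \Phi(w)(y_\alpha)\, \frac{dw}{w}.
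\end{equation}
The iterates of this equation produce the sum over trees in \cite[section 4.1]{bs}. We follow the signs used there; the substitution $z \mapsto -z$, which relates them to \cite{fgs}, does not affect the residue below.

\begin{definition}\label{Qdef}
For strongly generic $Z$,
\[
\cQ_{\s}(Z) = \operatorname{Res}_{z = 0}\, \del_z(\Phi \circ E) \circ (\Phi \circ E)^{-1}.
\]
As part of a CV-structure, $\cQ_{\s}(Z)$ has coefficients which are continuous in $Z$. This determines it on the rest of $\Hom^+(\Gamma, \C)$.
\end{definition}

\section{Estimates on Stokes factors and Cauchy integrals}\label{estimatesSec}

Fix any $Z_0 \in \Hom^+(\Gamma, \C)$, a constant $c$ for which it satisfies \eqref{support}, and $\lambda > 0$. Write
\[
\Delta = \{ \alpha \in \pm\Gamma^+ : |Z_0(\alpha)| \geq c \|\alpha\| \}, \qquad \ell_\alpha = \R_{>0} Z_0(\alpha), \qquad S_\ell = S_\ell(Z_0).
\]
The set $\Delta$ contains the support of $\dt(-, Z_0)$. On the classes of $\Delta$ with a given ray, both $\|\alpha\|$ and $|Z_0(\alpha)|$ are additive, so these classes are closed under addition. From now on sums over $\alpha$ run over $\Delta$. We put $b = \max_{i,j} |\bra \gamma_i, \gamma_j \ket|$, so that $|\bra \alpha, \beta \ket| \leq b \|\alpha\| \|\beta\|$.

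\subsection{Stokes factors}
On a wall the terms in the exponent of $S_\ell$ need not commute. The next lemma takes care of this.

\begin{lem}\label{stokes}
There are homomorphisms $\omega_\alpha\colon \Gamma \to \Q$, $\alpha \in \Delta$, such that
\begin{equation}\label{omega}
S_\ell(x_\beta) = x_\beta \exp_*\Big( - \sum_{\ell_\alpha = \ell} \omega_\alpha(\beta)\, y_\alpha \Big).
\end{equation}
If the contributing classes on each ray pair to zero, in particular if $Z_0$ is strongly generic, then $\omega_\alpha(\beta) = \bra \beta, \alpha \ket \dt(\alpha, Z_0)$. If $Z_0$ satisfies \eqref{growth} and $\mu = \lambda_0 + c^{-1}(2 + \log(1 + 4bM))$, then
\begin{equation}\label{omegaBound}
\sum_\alpha |\omega_\alpha(\beta)|\, e^{-\mu |Z_0(\alpha)|} \leq \|\beta\|.
\end{equation}
\end{lem}

\begin{proof}
Abbreviate $\dt(\alpha) = \dt(\alpha, Z_0)$, and let $D$ be the derivation with $S_\ell = e^D$. Then $D x_\beta = x_\beta p$, where $p = \sum_{\ell_\alpha = \ell} \bra \alpha, \beta \ket \dt(\alpha) y_\alpha$. Integrating $\frac{d}{dt} e^{tD}(x_\beta) = e^{tD}(x_\beta)\, e^{tD}(p)$ gives
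\[
S_\ell(x_\beta) = x_\beta \exp_* \sum_{k \geq 1} \frac{D^{k-1} p}{k!}.
\]
This proves \eqref{omega}, and also the second claim, since in that case $Dp = 0$. In general
\[
D^{k-1} p = \sum_{\alpha_1, \ldots, \alpha_k} \bra \alpha_1, \beta \ket \prod_{j=2}^k \bra \alpha_j, \alpha_1 + \cdots + \alpha_{j-1} \ket \prod_{j=1}^k \dt(\alpha_j)\, y_{\alpha_j},
\]
with all $\ell_{\alpha_j} = \ell$. If $\alpha = \sum_j \alpha_j$, the pairings contribute at most $\|\beta\| \|\alpha\|^{k-1} \prod_j b \|\alpha_j\|$, and $\|\alpha\|^{k-1}/k! \leq e^{\|\alpha\|} = \prod_j e^{\|\alpha_j\|}$. So the left side of \eqref{omegaBound} is at most $\|\beta\| \sum_{k \geq 1} \eta^k$, where
\[
\eta = b \sum_\alpha \|\alpha\|\, e^{\|\alpha\|}\, |\dt(\alpha)|\, e^{-\mu |Z_0(\alpha)|} \leq \frac{b}{1 + 4bM} \sum_\alpha |\dt(\alpha)|\, e^{-\lambda_0 |Z_0(\alpha)|}.
\]
The last sum is at most $M \sum_k k^{-2} \leq 2M$. Thus $\eta \leq \frac12$.
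\end{proof}

\subsection{Cauchy integrals}
We let the parameters $(Z, W)$ in $e_\alpha$ vary in the polydisc
\[
B = \big\{ |Z(\gamma_i) - \lambda Z_0(\gamma_i)| < \lambda c/5, \ \ |W(\gamma_i) - \lambda \bar Z_0(\gamma_i)| < \lambda c/5 \ \text{ for all } i \big\}.
\]
For a ray $\ell$ let $\Sigma_\ell$ be the open sector of points making an angle less than $\pi/4$ with $\ell$. Let $\alpha \in \Delta$ and $m = \lambda |Z_0(\alpha)|$. On $B$, the numbers $Z(\alpha)$ and $W(\alpha)$ are within $m/5$ of $\lambda Z_0(\alpha)$ and $\lambda \bar Z_0(\alpha)$. As $\cos\frac{\pi}{4} - \frac15 > \frac12$, we get
\begin{equation}\label{eBound}
|e_\alpha(w)| \leq e^{-m \cosh t} \qquad \text{for } w \in \Sigma_{\ell_\alpha},\ |w| = e^t .
\end{equation}

\begin{definition}
Let $\cA$ be the algebra of functions $h(z, Z, W)$, holomorphic for $(Z, W) \in B$ and $z \in \C^*$ off finitely many fixed rays, with the following property. For \emph{every} ray $\ell$, the restriction of $h$ to a thin sector on the counterclockwise side of $\ell$ extends to a holomorphic function $h_\ell$ on $\Sigma_\ell \times B$, and
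\[
\|h\|_\infty = \sup_\ell \sup_{\Sigma_\ell \times B} |h_\ell| < \infty .
\]
\end{definition}

This norm is submultiplicative. We write $h^+$ and $h^-$ for the limits of $h$ on a ray from the counterclockwise and the clockwise side; both extend holomorphically across the ray. For $\alpha \in \Delta$ and $h \in \cA$ define
\[
K_\alpha h(z) = \frac{1}{2\pi i} \int_{\ell_\alpha} \frac{z}{w - z}\, e_\alpha(w)\, h^+(w)\, \frac{dw}{w}, \qquad
L_\alpha h = \frac{1}{2\pi i} \int_{\ell_\alpha} e_\alpha(w)\, h^+(w)\, \frac{dw}{w^2}.
\]

\begin{lem}\label{cauchy}
The function $K_\alpha h$ lies in $\cA$. It jumps only along $\ell_\alpha$, where $(K_\alpha h)^+ - (K_\alpha h)^- = e_\alpha h^+$. On each $\Sigma_\ell$ we have $(K_\alpha h)_\ell = z L_\alpha h + O(z^2)$ as $z \to 0$. If $m = \lambda |Z_0(\alpha)| \geq 1$, then
\[
\|K_\alpha h\|_\infty \leq 2 e^{-m} \|h\|_\infty, \qquad |L_\alpha h| \leq e^{-m} \|h\|_\infty .
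\]
\end{lem}

\begin{proof}
Assume $\|h\|_\infty = 1$, put $f = e_\alpha h_{\ell_\alpha}$, and measure arguments from $\ell_\alpha$. For $|\phi| < \pi/4$, integrating $\frac{1}{2\pi i} \frac{z}{w-z} f(w) \frac{dw}{w}$ along the ray $\arg w = \phi$ gives a holomorphic function on $\phi < \arg z < \phi + 2\pi$. By \eqref{eBound} and Cauchy's theorem these functions glue to a continuation $I$ of $K_\alpha h$ to the region $-\pi/4 < \arg z < 2\pi + \pi/4$ of the universal cover of $\C^*$. Every $(K_\alpha h)_\ell$ is a restriction of $I$. The residue at $w = z$ gives
\begin{equation}\label{jump}
I(z) - I(e^{2\pi i} z) = f(z) \qquad \text{for } |\arg z| < \pi/4,
\end{equation}
which is the jump formula.

For $0 \leq \arg z \leq \pi$ compute $I$ with $\phi = -\pi/6$, and for $\pi \leq \arg z \leq 2\pi$ with $\phi = \pi/6$. In both cases $z$ makes an angle of at least $\pi/6$ with the contour. Hence $|w - z| \geq \frac12 \max(|z|, |w|)$, and
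\[
\Big| \frac{z}{w - z} \Big| \leq 2, \qquad \Big| \frac{z}{w - z} - \frac{z}{w} \Big| \leq \frac{2|z|^2}{|w|^2}.
\]
For $0 \leq \arg z \leq 2\pi$ it follows that $|I| \leq \frac1\pi \int_\R e^{-m \cosh t}\, dt$ and $I = z L_\alpha h + O(z^2)$. By \eqref{jump}, any other value of $I$ differs from one of these by $\pm f(z)$, which is $O(z^2)$ and has modulus at most $e^{-m}$.

Finally, for $m \geq 1$ we have $m \cosh t \geq m + t^2/2$. The stated bounds follow, since $\frac1\pi \int_\R e^{-t^2/2}\, dt < 1$ and $\frac{1}{2\pi} \int_\R e^{-t - t^2/2}\, dt < 1$.
\end{proof}

\section{An explicit formula}\label{explicitSec}

\subsection{The frozen equation}
Let $K_\alpha$ and $L_\alpha$ act coefficientwise on series with coefficients in $\cA$. Consider the equation
\begin{equation}\label{frozen}
u_\beta = \sum_\alpha \omega_\alpha(\beta)\, K_\alpha( y_\alpha \exp_* u_\alpha ), \qquad \beta \in \Gamma .
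\end{equation}
The rays and the $\omega_\alpha$ are those of $Z_0$, and $(Z, W)$ enters only through the $e_\alpha$. Since $y_\alpha \in J^{\|\alpha\|}$, the right side modulo $J^{r+1}$ is a finite sum which depends only on the $u_\alpha$ modulo $J^r$. So there is a unique solution with $u_\beta \in J$, and each of its coefficients is reached after finitely many iterations starting from $0$.

The solution is additive in $\beta$, so $\Psi(z)(x_\beta) = x_\beta \exp_* u_\beta$ defines an algebra automorphism, equal to $1$ modulo $J$. By Lemma \ref{cauchy}, $\Psi$ and $\Psi^{-1} = \sum_k (1 - \Psi)^k$ are bounded, and
\begin{equation}\label{expansion}
\Psi = 1 + z \Psi_1 + O(z^2), \qquad \Psi_1(x_\beta) = x_\beta v_\beta, \qquad v_\beta = \sum_\alpha \omega_\alpha(\beta)\, L_\alpha( y_\alpha \exp_* u_\alpha ).
\end{equation}
Put $Y = \Psi \circ E$. Along a ray $\ell$ the same lemma gives $u_\beta^+ - u_\beta^- = \sum_{\ell_\alpha = \ell} \omega_\alpha(\beta) Y^+(y_\alpha)$. By \eqref{omega} this says that
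\begin{equation}\label{RH}
Y^- = Y^+ \circ S_\ell .
\end{equation}

When $Z_0$ is strongly generic, $\lambda = 1$ and $(Z, W) = (Z_0, \bar Z_0)$, equation \eqref{frozen} is \eqref{PhiEq}. Thus all of the above applies to $\Phi$, with the Stokes factors $S_\ell(Z)$. In particular $\Phi = 1 + z \Phi_1 + O(z^2)$.

\subsection{The operator $\cQ_{\s}$ as a commutator}

\begin{proposition}\label{formula}
If $Z \in \Hom^+(\Gamma, \C)$ and $(Z, \bar Z) \in B$, then $\cQ_{\s}(Z) = [\Psi_1, Z]$, where $\Psi_1$ is evaluated at $(Z, \bar Z)$.
\end{proposition}

\begin{proof}
Both sides have continuous coefficients, so we may assume that $Z$ is strongly generic. We set $W = \bar Z$ and work modulo a fixed power of $J$.

Let $Y' = \Phi \circ E$. By \eqref{RH}, $\del_z Y' \circ (Y')^{-1}$ has no jumps. The expansion of $\Phi$ holds on the sectors $\Sigma_\ell$, so $\del_z \Phi = O(1)$ by Cauchy's estimate. Therefore
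\[
\del_z Y' \circ (Y')^{-1} = \del_z \Phi \circ \Phi^{-1} + \Phi \circ \Big( \frac{Z}{z^2} - \bar Z \Big) \circ \Phi^{-1} = \frac{Z}{z^2} + \frac{[\Phi_1, Z]}{z} + O(1),
\]
and $\cQ_{\s}(Z) = [\Phi_1, Z]$. It remains to prove that $\Phi_1 = \Psi_1$.

Continue $Y$ analytically from the positive real axis to the right half-plane, and from the negative real axis to the left half-plane. Call the results $Y_R$ and $Y_L$. By \eqref{RH} each has the form $Y(z) \circ P(z)$, where $P(z)$ is the ordered product of the factors $S_\ell^{\pm 1}$ for the rays crossed on the way from the real axis to $z$. Both extend across the imaginary axis, and
\begin{equation}\label{twoRays}
Y_R = Y_L \circ S_+ \ \text{ on } i\R_{>0}, \qquad Y_L = Y_R \circ S_- \ \text{ on } -i\R_{>0}.
\end{equation}

The factor $S_{\ell_\alpha}^{\pm 1}$ occurs in $P(z)$ only if $z$ lies in the closed sector between $\ell_\alpha$ and the nearer imaginary half-axis. Now $\Re(Z(\alpha)/z)$ is positive on $\ell_\alpha$, because $(Z, \bar Z) \in B$, and on that half-axis, because $Z \in \Hom^+(\Gamma, \C)$. By convexity it is positive on the whole sector. There
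\[
|e_\alpha(z)| = \exp\big( -(1 + |z|^2) \Re(Z(\alpha)/z) \big)
\]
is bounded and is $O(z^2)$ at $0$. Conjugation by $E$ multiplies $[y_\alpha, -]$ by $e_\alpha$, so $E \circ P \circ E^{-1}$ is bounded and equals $1 + O(z^2)$. Hence $Y_R \circ E^{-1}$ and $Y_L \circ E^{-1}$, which have the form $\Psi \circ (E \circ P \circ E^{-1})$, are bounded on their half-planes and equal $1 + z \Psi_1 + O(z^2)$.

The same argument applies to $Y'$. It gives $Y'_R$ and $Y'_L$ with these properties, with $\Phi_1$ in place of $\Psi_1$. By \eqref{wcf} they satisfy \eqref{twoRays} with the \emph{same} $S_\pm$. So $Y_R \circ (Y'_R)^{-1}$ and $Y_L \circ (Y'_L)^{-1}$ glue to a bounded holomorphic function on $\C^*$, with expansion $1 + z(\Psi_1 - \Phi_1) + O(z^2)$. By Liouville's theorem it is constant, and $\Psi_1 = \Phi_1$.
\end{proof}

\section{Convergence}\label{convSec}

Suppose now that $Z_0$ also satisfies \eqref{growth}, and fix $\rho \geq 1$. For a series with coefficients in $\cA$ put
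\[
N\Big( \sum_{\nu, \gamma} h_{\nu, \gamma}\, \s^\nu x_\gamma \Big) = \sum_{\nu, \gamma} \|h_{\nu, \gamma}\|_\infty\, \rho^{\nu_1 + \cdots + \nu_n}\, e^{\|\gamma\| + |Z_0(\gamma)|} \in [0, \infty].
\]
This is subadditive and submultiplicative, so $N(\exp_* u) \leq e^{N(u)}$. With $\mu$ as in Lemma \ref{stokes}, let
\[
\bar\lambda = \mu + 1 + c^{-1} \log(2 e^2 \rho).
\]
This number depends only on $b, c, \lambda_0, M$ and $\rho$.

\begin{proposition}\label{bound}
If $\lambda > \bar\lambda$, then $N(u_\beta) \leq \|\beta\|$ and $N(v_\beta) \leq \|\beta\|$ for all $\beta \in \Gamma$.
\end{proposition}

\begin{proof}
Suppose that an iterate $u$ of \eqref{frozen} satisfies $N(u_\beta) \leq \|\beta\|$ for all $\beta$, as the initial one does. For $\alpha \in \Delta$ we have $\lambda |Z_0(\alpha)| \geq 1$, so Lemma \ref{cauchy} and the choice of $\bar\lambda$ give
\[
N\big( K_\alpha(y_\alpha \exp_* u_\alpha) \big) \leq 2 e^{-\lambda |Z_0(\alpha)|}\, (e^2 \rho)^{\|\alpha\|}\, e^{|Z_0(\alpha)|} \leq e^{-\mu |Z_0(\alpha)|}.
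\]
By \eqref{omegaBound} the next iterate satisfies the same bound as $u$. Since each coefficient stabilises, so does the solution. Replacing $K_\alpha$ by $L_\alpha$ in the last display gives the bound on $v_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
We may assume $\rho \geq 1$. Let $\lambda > \bar\lambda$, and write $v_\beta = \sum_\gamma v_{\beta, \gamma}(\s, Z, W)\, x_\gamma$. By Proposition \ref{bound} and the Weierstrass test, each power series $v_{\beta, \gamma}$ converges absolutely and uniformly for $\max_i |s_i| \leq \rho$ and $(Z, W) \in B$. Its sum is holomorphic in $(Z, W)$, and
\begin{equation}\label{vBound}
|v_{\beta, \gamma}| \leq \|\beta\|\, e^{-\|\gamma\| - |Z_0(\gamma)|}.
\end{equation}
For $Z$ in a neighbourhood of $\lambda Z_0$, Proposition \ref{formula} gives the identity of power series
\begin{equation}\label{matrix}
g(x_\alpha, \cQ_{\s}(Z)(x_\beta)) = (-1)^{\bra \beta, \alpha \ket}\, g_0\, Z(\beta - \alpha)\, v_{\beta, \alpha - \beta}(\s, Z, \bar Z).
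\end{equation}
Taking $Z = \lambda Z_0$ proves (a).

For (b) take $\rho = 2$, and let $Z_0$ be any point of $U$. The number $\bar\lambda$ is the same for all such points. At $\s = (1, \ldots, 1)$ the right side of \eqref{matrix} is the restriction of a holomorphic function on $B$ to $W = \bar Z$, so it is real-analytic near $\lambda Z_0$. At $Z = \lambda Z_0$, the estimate \eqref{decay} follows from \eqref{vBound}, \eqref{matrix} and the inequality $t e^{-t} \leq 1$.
\end{proof}

\begin{remark}\label{supportRmk}
The assumption in \cite{bs} that $Z \in U$ is uniformly bounded away from zero on $\Gamma^+$ enters the proof there through the constant in \eqref{support}, and we have stated it in that form. One might instead read it as the unnormalised bound $|Z(\alpha)| \geq \varepsilon$ on $\Gamma^+$.

For bounded $U$ this bound implies \eqref{support} uniformly, so Theorem \ref{mainThm} applies. Otherwise, by compactness, some $Z \in \overline U$ would vanish on a ray of the real cone spanned by the $\gamma_i$. By Dirichlet's approximation theorem $\Gamma^+$ has points arbitrarily close to that ray, which contradicts $|Z| \geq \varepsilon$.

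For unbounded $U$ the unnormalised reading does not give a bound uniform on $U$. Take $n = 3$, with $\bra \gamma_3, \gamma_2 \ket = 1$ and $\gamma_1$ in the kernel of the form. Let $\Omega = 1$ on the classes $\pm\alpha_k$, where $\alpha_k = \gamma_1 + k \gamma_2$ and $k \geq 0$, and let $\Omega = 0$ elsewhere. These classes pair to zero, so $\Omega$ is continuous. On
\[
U = \{ Z \in \Hom^+(\Gamma, \C) : \Im Z(\gamma_1) > 1,\ |Z(\gamma_2)| > 1,\ \Im Z(\gamma_3) > 1 \}
\]
we have $|Z| > 1$ on $\Gamma^+$, and \eqref{growth} holds uniformly. Here $u_\alpha = 0$ for every contributing class $\alpha$. So by \eqref{expansion} and \eqref{matrix}, the modulus of $g(x_{\gamma_3 + \alpha_k}, \cQ_{(1,1,1)}(\lambda Z)(x_{\gamma_3}))$ is $k$ times a positive function of $\lambda |Z(\alpha_k)|$. For every $k$ there is a $Z \in U$ with $Z(\alpha_k) = 2i$, so these matrix elements are unbounded for every $\lambda$.
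\end{remark}

\end{document}
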